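\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\def\g{\gamma}
\def\p{{\boldsymbol{\pi}}}
\newcommand{\blind}{\textnormal{\textsc{stochastic-blind-policy}}}
\newcommand{\sat}{\textnormal{\textsc{sat}}}
\newcommand{\sqrtsum}{\textnormal{\textsc{sqrt-sum}}}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}

\begin{document}

\title{A Short Proof of the Hardness of\\ Stochastic Controller Optimization in POMDPs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Vlassis, Littman, and Barber proved that optimizing a stochastic blind controller in a discounted Markov decision process is NP-hard. Their argument rests on the Motzkin-Straus theorem and on the hardness of independent set in cubic graphs. We give a proof that needs neither. It reduces directly from satisfiability, and its only calculation is the completion of a square. It applies to every fixed discount factor, with deterministic transitions and costs in $\{0,1\}$. A second sum of squares gives a short proof of their \sqrtsum-hardness theorem, also for every fixed discount factor.

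{\bf Keywords:} Partially observable Markov decision process, blind controller, NP-hardness, satisfiability, sum of squares, sum-of-square-roots problem.
\end{abstract}

\section{Introduction}

A partially observable Markov decision process (POMDP) models an agent that must keep its costs low while seeing only indirect evidence of its state. Optimal planning in this model is PSPACE-hard for a finite horizon \citep{Papadimitriou87} and undecidable for an infinite one \citep{Madani99}. It is therefore common to search within a small class of controllers, and to ask whether some member of the class meets a given cost target. What is known about this question depends on the class.

\paragraph{Deterministic Controllers} For controllers that map the latest observation to an action, the question is NP-complete \citep{Littman94}. If the controller is \emph{blind}, meaning that it has no observations and no memory, it must repeat one action forever, and the best action can be found by trying each in turn.

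\paragraph{Stochastic Controllers with Observations} Synthesizing a randomized finite-state controller is equivalent to choosing the parameters of a parametric Markov chain \citep{Junges18}. For non-strict reachability constraints the latter problem is complete for the existential theory of the reals \citep{Winkler19}. So is the threshold problem for one-player games with imperfect recall \citep{Gimbert20}. Such games remain NP-hard with a single information set, which is the game-tree analogue of blindness \citep{Tewolde23,Tewolde24}. These hardness results draw on a correspondence with polynomial optimization.

\paragraph{Stochastic Blind Controllers} Here the controller draws every action independently from one distribution. The main theorem of \citet{Vlassis12} is that the question is already NP-hard for this class. They also show that it is \sqrtsum-hard and lies in PSPACE. Their NP-hardness proof uses a process whose state is the previous action, so that the cost is quadratic in the controller. Two outside results then do the work. The theorem of \citet{Motzkin65} relates the minimum of the quadratic term to the independence number of a graph. The hardness of independent set on cubic graphs \citep{Garey79} allows the linear term to be made constant.

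\medskip
In this article we keep their device of storing the previous action and remove both outside results. The actions are the literal occurrences of a formula, and two consecutive actions are penalized if they share a clause or contradict each other. This is the conflict relation in Karp's reduction from satisfiability to clique \citep{Karp72}. The point is that its graph comes with a partition into cliques, namely the clauses. The penalty within clauses is then a sum of squares, smallest when all clauses are equally likely, and no theorem about general graphs is needed. Forcing a mixed strategy to spread evenly over groups of actions is also a familiar step in reductions for games \citep[e.g.,][]{Conitzer08}. The only result that our NP-hardness proof takes from elsewhere is the NP-completeness of satisfiability.

\section{Blind controllers and their cost}

A discounted Markov decision process (MDP) consists of finite sets of states and actions, transition probabilities $p(\bar s|s,a)$, costs $c_{sa}$, a starting distribution $(\mu_s)$, and a discount factor $0<\g<1$. All these numbers are rational. A stochastic blind controller is a probability distribution $\p=(\pi_a)$ on the actions, sampled afresh at each time $t=0,1,\ldots$. Let $S_t$ be the state at time $t$. The occupancy of state $s$ and the cost of the controller are
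\begin{equation}
  x_s=(1-\g)\sum_{t\geq 0}\g^t\Pr[S_t=s],
  \qquad
  J(\p)=\sum_{s,a}x_s\pi_a c_{sa}.
  \label{eq-cost}
\end{equation}
The occupancies sum to one. \citet{Vlassis12} define the same quantities through the Bellman equations
\begin{equation}
  x_{\bar s}=(1-\g)\mu_{\bar s}+\g\sum_{s,a}p(\bar s|s,a)\,x_s\pi_a
  \qquad\text{for all }\bar s,
  \label{eq-bellman}
\end{equation}
whose unique solution is the vector $(x_s)$ in \eqref{eq-cost}.

An MDP can be viewed as a POMDP with one observation, in which the memoryless controllers and the one-node controllers are exactly the blind ones. The lower bounds below therefore carry over to stochastic memoryless and finite-state controllers in POMDPs.

\section{NP-hardness}

We study the following problem.

\begin{definition}[\blind]
The input is a discounted MDP together with a rational number $r$. The question is whether $J(\p)\leq r$ for some stochastic blind controller $\p$.
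\end{definition}

\begin{theorem}
\label{thm-np}
For every fixed rational $\g\in(0,1)$, \blind\ is NP-hard, even when transitions are deterministic and all costs are $0$ or $1$.
\end{theorem}

\begin{proof}
The \sat\ problem asks whether a Boolean formula in conjunctive normal form is satisfiable, and it is NP-complete \citep{Cook71}. Take such a formula, with $m\geq1$ nonempty clauses.

The MDP has one action for each occurrence of a literal in the formula. It has one state for each action, and a further state $s_0$ in which it starts. From every state, action $a$ leads to state $a$. Set $c_{sa}=1$ if $s$ and $a$ are occurrences in the same clause (including $s=a$) or occurrences of opposite literals. All other costs, including those at $s_0$, are $0$. The target is $r=\g/m$. This takes polynomial time to construct.

Given $\p$, let $w_i$ be the total probability of the occurrences in clause $i$. Let $q\geq0$ be the sum of $\pi_a\pi_b$ over all ordered pairs $(a,b)$ of occurrences of opposite literals in different clauses. At every time $t\geq1$ the state is $a$ with probability $\pi_a$, so $x_a=\g\pi_a$. Since $\sum_i w_i=1$, we get
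\begin{equation}
  J(\p)=\g\Big(\sum_{i=1}^m w_i^2+q\Big)
       =r+\g\Big(\sum_{i=1}^m\Big(w_i-\frac1m\Big)^2+q\Big).
  \label{eq-square}
\end{equation}
Thus $J(\p)\leq r$ if and only if $q=0$ and $w_i=1/m$ for all $i$.

If the formula has a satisfying assignment, choose one true occurrence in each clause and give it probability $1/m$. Two true literals are never opposite, so $q=0$ and the target is met. Conversely, suppose $\p$ meets the target. Every $w_i$ is positive, so we can choose an occurrence of positive probability in each clause. Because $q=0$, no two of the chosen literals are opposite. We can therefore make them all true, which satisfies the formula.
\end{proof}

\section{Hardness for SQRT-SUM}

Membership in PSPACE follows as in \citet{Vlassis12}. Equations \eqref{eq-bellman}, the conditions that $\p$ be a distribution, and $J(\p)\leq r$ form a system of polynomial equations and inequalities, and real solvability of such systems is decidable in PSPACE \citep{Canny88}.

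Their second lower bound concerns \sqrtsum, the problem of deciding whether $\sum_{i=1}^n\sqrt{b_i}\leq d$ for given nonnegative integers $b_1,\ldots,b_n$ and an integer $d$. Their reduction finds the optimal cost by Jensen's inequality, and it chooses $\g$ as a function of the input to keep the minimizer feasible. Both steps can be avoided by writing the cost as a sum of squares. To do so we use the known device of representing a monomial by a path \citep{Chonev17,Winkler19,Gimbert20}.

\begin{theorem}
\label{thm-sqrt}
For every fixed rational $\g\in(0,1)$, \blind\ is \sqrtsum-hard, even when transitions are deterministic and costs depend on the state alone.
\end{theorem}

\begin{proof}
We may assume $n\geq1$ and $d\geq1$, as the answer is otherwise immediate. The actions are $0,1,\ldots,n$. The states are an absorbing sink and the pairs $(i,t)$ with $1\leq i\leq n$ and $0\leq t\leq4$. The starting distribution is uniform on the states $(i,0)$. For $t<4$, action $i$ moves $(i,t)$ to $(i,t+1)$, and every other transition goes to the sink. States $(i,0)$, $(i,2)$, and $(i,4)$ have costs $b_i^2$, $-2b_id^2/\g^2$, and $d^4/\g^4$, respectively. The remaining states have cost $0$, and the target is $r=0$. This takes polynomial time to construct.

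State $(i,t)$ can be visited only at time $t$, and this happens with probability $\pi_i^t/n$. Its occupancy is therefore $(1-\g)(\g\pi_i)^t/n$, which gives
\begin{equation}
  J(\p)=\frac{1-\g}{n}\sum_{i=1}^n\big(b_i-d^2\pi_i^2\big)^2 .
\end{equation}
So $J(\p)\leq0$ if and only if $\pi_i=\sqrt{b_i}/d$ for $i=1,\ldots,n$. Since action $0$ can take any leftover probability, such a distribution exists if and only if $\sum_i\sqrt{b_i}\leq d$.
\end{proof}

\section{Two restricted cases}

Small changes to the MDP of Theorem~\ref{thm-np} recover two known refinements. In both, $c_{sa}$ denotes the zero-one costs of that MDP, and $Q(\p)=\sum_{a,b}\pi_a\pi_b c_{ab}$, with the sum over pairs of occurrences. We showed that $Q(\p)\leq1/m$ is achievable exactly when the formula is satisfiable.

\paragraph{Uniform Starting Distribution} The hard instances of \citet{Vlassis12} have equally many states and actions and start uniformly. To obtain this form, delete $s_0$ and start uniformly on the $k$ remaining states. Let $h_a=\frac1k\sum_s c_{sa}$, and use the costs $c'_{sa}=c_{sa}-(1-\g)h_a$. Now $x_s=(1-\g)/k+\g\pi_s$, so $\sum_s x_s c'_{sa}=\g\sum_s\pi_s c_{sa}$ for every action $a$. The cost is again $\g Q(\p)$, and the same target applies.

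\paragraph{State-Only Costs} This case was shown to be NP-hard in a follow-up note \citep{Vlassis12b}. To obtain it here, add absorbing states $z_0$ and $z_1$ to the MDP of Theorem~\ref{thm-np}. Action $a$ still leads from $s_0$ to state $a$, but from an occurrence $s$ it now leads to $z_{c_{sa}}$. Charge $1$ in state $z_1$ and nothing elsewhere. The process is in $z_1$ with probability $0$ at times $0$ and $1$, and with probability $Q(\p)$ at every later time. The cost is $\g^2Q(\p)$, and the target $\g^2/m$ completes the reduction.

\section{Conclusions}

The NP-hardness of stochastic blind controller optimization follows from the hardness of \sat\ and the single identity \eqref{eq-square}. A similar identity gives \sqrtsum-hardness. In each case the cost exceeds the target by a sum of nonnegative terms, so it suffices to read off when they all vanish.

The Motzkin-Straus approach yields one thing that ours does not, namely a formula for the optimal cost of every instance it constructs. Such a formula is useful in studying approximation, but the hardness of the decision problem does not require it.

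\end{document}
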